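\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Fastest ``Somersault'' of the Josephson Current through a Quantum Constriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how completely the supercurrent through a short constriction can be reversed in a time $\tau$. The drive may have any strength and waveform, and the quasiparticle continuum is kept exactly. The answer depends on $\lambda=(\Delta-E_A)\tau/\hbar$, where $\Delta$ is the gap and $E_A$ the Andreev energy. (i) The least error of the reversal is $\exp[-2\pi\lambda/(3\sqrt3)+O(\lambda^{1/5})]$. No drive acting at the constriction does better, even with interactions, auxiliary systems or feedback, and an explicit chirped pulse using two auxiliary orbitals attains this exponent. (ii) Modulation of the scattering matrix alone reaches an error of order $\lambda e^{-\lambda}$ in the limit of a high carrier frequency. Neither result uses a two-level, resonant or adiabatic approximation.
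\end{abstract}
\maketitle

The direction of the supercurrent in a weak link depends on which Andreev bound states are filled. Gorelik, Shumeiko, Shekhter, Wendin and Jonson predicted that microwaves invert the populations of two such states when these drift through resonance, so that the current turns around \cite{Gorelik}. For this ``somersault'' they obtained the Landau--Zener probability $W=1-e^{-2\pi\gamma^2}$, with $\gamma$ proportional to the field amplitude. Their derivation assumes a weak field and retains only the two resonant levels.

The same pair of levels was later proposed as a qubit \cite{Zazunov} and was driven coherently in experiments \cite{Exp}. Theory has also gone beyond two levels. The stationary current is known for a monochromatic field of any power, and it can change sign \cite{Bergeret}. Transitions to and from the continuum have been proposed as a means of setting the populations \cite{Riwar}, and the response to fast voltage pulses has been simulated \cite{Weston}. In the related problem of cooling gapped fermions with auxiliary levels, recent pulses suppress the leading heating error almost exponentially in their duration \cite{Mo}.

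These works study particular families of drives. To our knowledge, the best reversal possible in a given time has not been found. A two-level model allows $W=1$ arbitrarily fast, and speed limits of the Mandelstam--Tamm type \cite{MT} disappear as the amplitude grows. We show that the continuum imposes a limit independent of the amplitude, and we find its exact exponent.

Our junction is a phase-biased constriction of negligible length between electrodes with a rigid gap $\Delta$, treated in the Andreev approximation. A mode of transmission $T$ has two bound levels $\pm E_A$ \cite{Beenakker},
\begin{equation}
E_A=\Delta\cos\theta,\qquad \sin\theta=\sqrt T\,\sin(\phi/2).
\end{equation}
We take one mode, with $0<\theta<\pi/2$, initially in the ground state. By a \emph{drive of duration} $\tau$ we mean any change of the Hamiltonian confined to the constriction and to $0<t<\tau$. This includes gate voltages and, after a gauge transformation, modulation of $\phi$. It also includes interactions inside the constriction and coupling to dots, resonators, or a detector with feedback.

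Let $n_\pm$ be the final populations of the levels. Once the emitted quasiparticles have left, the time-averaged current is $\bar I=I_0(n_--n_+)$, where $I_0$ is the ground-state current. As in Ref.~\cite{Gorelik} we write
\begin{equation}
\bar I=I_0(1-2W),\qquad 1-W=\tfrac12[(1-n_+)+n_-].
\end{equation}
Put $\lambda=(\Delta-E_A)\tau/\hbar$. Our main result is that there are constants $C$ and $\lambda_0$, independent of the junction, such that for $\lambda\ge\lambda_0$
\begin{equation}
e^{-c\lambda-C\lambda^{1/5}}\le\inf_{\rm drives}(1-W)\le e^{-c\lambda},
\quad c=\frac{2\pi}{3\sqrt3}.
\label{main}
\end{equation}
If only the scattering matrix $S$ of the constriction may be modulated, we show that for every $\lambda>0$
\begin{equation}
\inf_{S(t)}\,(1-W)\le\frac{\lambda}{\lambda+4\sinh^2(\lambda/2)} .
\label{second}
\end{equation}

The origin of the limit is simple. The bound state lies in the electrodes, and a drive reaches it only through the same boundary amplitude that feeds the continuum. A pulse of finite length always has spectral weight beyond the gap edge. The classical rate for such leakage is $e^{-\lambda}$ \cite{Slepian}, and pulses that realize it are used in qubit control \cite{Martinis}. Fermi statistics changes the problem in two ways. Spectral weight in the filled continuum does no harm, while the amplitude in the level may never exceed unity. Together these facts produce $c\approx1.209$.

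For the derivation we set $\hbar=v_F=1$ and let $x>0$ be the distance from the constriction. The electron and hole amplitudes $u$ and $v$ have one component for each electrode. With ${\bf b}=(u_{\rm out},v_{\rm out})$ and ${\bf a}=(v_{\rm in},u_{\rm in})$, the Bogoliubov--de Gennes equations read
\begin{equation}
i(\partial_t+\partial_x){\bf b}=\Delta{\bf a},\qquad
i(\partial_t-\partial_x){\bf a}=\Delta{\bf b}.
\label{BdG}
\end{equation}
At $x=0$ the undriven constriction imposes $u_{\rm out}=Su_{\rm in}$ and $v_{\rm out}=S^*v_{\rm in}$, with
\[
S=\sqrt{1-T}+i\sqrt T\,[\sigma_x\cos(\phi/2)+\sigma_y\sin(\phi/2)].
\]
Any $S\in SU(2)$ obeys $S^*=\sigma_yS\sigma_y$. The boundary condition therefore preserves the subspaces of vectors $(y,\pm\sigma_yy)/\sqrt2$, which we call even and odd, and acts on $y$ as $\pm S\sigma_y$. The unitary matrix $S\sigma_y$ has determinant $-1$ and trace $2i\sin\theta$. Its eigenvalues are $e^{i\theta}$ and $e^{i(\pi-\theta)}$, with unit eigenvectors $y_+$ and $y_-$. The junction thus splits into four scalar channels $\psi=(b,a)$. The two even ones contain the upper and the lower Andreev level.

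The upper channel has $b=e^{i\theta}a$ at $x=0$. Its bound state is $\psi_+=\sqrt\kappa\,(1,e^{-i\theta})e^{-\kappa x}$, where $\kappa=\Delta\sin\theta$. A continuum state with boundary amplitude $b_E$ and wave number $k=\sqrt{E^2-\Delta^2}$ has mean density $2|b_E|^2E(E-E_A)/k^2$. Normalization in energy sets this density to $|E|/\pi k$, so
\begin{equation}
|b_E|^2=\frac{\sqrt{E^2-\Delta^2}}{2\pi|E-E_A|}.
\label{rho}
\end{equation}

A drive leaves Eq.~(\ref{BdG}) intact. Its only effect on this channel is that
\begin{equation}
\eta(t)=b(0,t)-e^{i\theta}a(0,t)
\end{equation}
may be nonzero for $0<t<\tau$; we take $\eta$ to be integrable. Integration by parts shows that the projection $\gamma_E$ of $\psi$ on any eigenstate obeys
\begin{equation}
\dot\gamma_E=-iE\gamma_E+b_E^*\,\eta(t),
\label{modes}
\end{equation}
with $b_E=\sqrt\kappa$ for the bound state. Put $s=t/\tau$ and write the bound-state amplitude as $A(s)e^{-iE_A(t-\tau)}$. Then
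\begin{equation}
\eta=\frac{A'(s)}{\tau\sqrt\kappa}\,e^{-iE_A(t-\tau)} .
\label{eta}
\end{equation}
In terms of $\nu=(E-E_A)\tau$, the continuum wave generated by this source has squared norm
\begin{equation}
\int w(\nu)|F(\nu)|^2d\nu,\qquad F(\nu)=\int_0^1A'(s)e^{i\nu s}ds,
\label{weight}
\end{equation}
where $w=|b_E|^2/\kappa\tau$. The weight $w$ vanishes for $|\nu|<\lambda$, and
\begin{equation}
w\le\frac1{2\pi\lambda}\ \ (\text{all }\nu),\qquad
w\ge\frac{\sqrt{\nu/\lambda-1}}{2\pi\nu}\ \ (\nu>\lambda).
\label{w}
\end{equation}
Both bounds use $\kappa^2=(\Delta-E_A)(\Delta+E_A)$. The first follows from $\Delta^2(E-E_A)^2-\kappa^2k^2=(\Delta^2-EE_A)^2$, and the second from $E+\Delta>E_A+\Delta$.

These linear equations also constrain interacting drives, because the Heisenberg field $\hat\psi$ in the electrodes still obeys them, with an operator-valued source. Let $\hat\gamma_+$ be the projection of $\hat\psi$ on $\psi_+$. The function
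\[
\psi(x,t)=\big\langle\{\hat\psi(x,t),\hat\gamma_+^\dagger(\tau)\}\big\rangle
\]
obeys Eq.~(\ref{modes}) and equals $\psi_+$ at $t=\tau$. Hence $A(1)=1$. The Cauchy--Schwarz inequality for the positive form $\langle\{X,Y^\dagger\}\rangle$ gives $|A(s)|\le1$.

For $E>0$ the operator $\hat\gamma_E(0)$ annihilates the initial state $|0\rangle$, in which any auxiliary system may be purified. So $\gamma_E(0)=\langle\hat\gamma_E(0)\hat\gamma_+^\dagger(\tau)\rangle$. These numbers are the components of $\hat\gamma_+^\dagger(\tau)|0\rangle$ along the orthonormal states $\hat\gamma_E^\dagger(0)|0\rangle$. That vector has squared norm $1-n_+$, and Bessel's inequality gives
\begin{equation}
\begin{gathered}
1-n_+\ge|A(0)|^2+\ell_+,\qquad \ell_+=\int_\lambda^\infty w|F|^2d\nu,\\
A(1)=1,\qquad |A(s)|\le1 .
\end{gathered}
\label{var}
\end{equation}
By electron--hole symmetry of the undriven junction, $n_-$ obeys an inequality of the same form.

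One analytic function controls the extremal problem (\ref{var}). It plays the part that conformal maps onto comb domains play in approximation theory \cite{Comb}. The variable
\[
z=\sqrt{(s-1/3)/(1-s)}
\]
maps ${\rm Im}\,s>0$ onto the first quadrant. Define
\begin{equation}
\chi=\frac{\arctan(\sqrt3\,z)}{\sqrt3},\qquad
\Phi=\frac23\Big[\chi-\frac z{1+z^2}\Big].
\label{Phi}
\end{equation}
Here $0\le{\rm Re}\,\chi\le\pi/(2\sqrt3)$, and differentiation gives
\begin{equation}
\Phi'(s)=\frac{2z^3}{1+3z^2},\qquad \Phi=\tfrac8{15}z^5+O(z^7).
\label{dPhi}
\end{equation}
The following properties can be read off.

(a) For $1/3<s<1$, $z$ is positive and $\Phi$ increases from $0$ to $c/2$.

(b) For $0<s<1/3$, $z$ lies between $0$ and $i/\sqrt3$. There $\Phi=i\Theta$, and $\Theta$ decreases from $\infty$ to $0$ as $s$ increases.

(c) For $s<0$ and for $s>1$, $z$ is imaginary with $|z|>1/\sqrt3$, and ${\rm Re}\,\Phi=c/2$.

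(d) ${\rm Re}\,\Phi+{\rm Im}\,s$ is bounded in the half plane, and $\Phi'\to i$ at infinity. Indeed, $\tfrac23z/(1+z^2)=\sqrt{(s-1/3)(1-s)}=-is+O(1)$.

We first prove the lower bound in Eq.~(\ref{main}). For $\beta>0$ and $\zeta=\lambda^{1/5}z$, take the test function
\begin{equation}
K(s)=e^{\lambda\Phi+\beta\lambda^{1/5}\chi}\,\frac1{(1+\zeta)^2}\frac{d\zeta}{ds}.
\end{equation}
By (a)--(c), $K$ is positive on $(1/3,1)$, $\int_0^{1/3}|K|ds\le\pi/2$, and
\begin{equation}
\|K\|\equiv\int_{-\infty}^\infty|K|ds\le\Big(1+\frac\pi2\Big)
e^{c\lambda/2+\pi\beta\lambda^{1/5}/(2\sqrt3)}.
\label{Knorm}
\end{equation}
By (d), $Ke^{-i\lambda s}=O(|s|^{-2})$ at infinity in the upper half plane. Hence $\tilde K(\nu)=\int Ke^{-i\nu s}ds$ vanishes for $\nu\le\lambda$.

Extend $A$ by constants outside $[0,1]$. Integration by parts and Parseval's formula give
\begin{align}
\Big|\int_{-\infty}^\infty(1-A)K\,ds\Big|
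&=\Big|\int_\lambda^\infty\frac{\tilde KF}{2\pi\nu}\,d\nu\Big|\nonumber\\
&\le\|K\|\sqrt{\ell_+/2}.
\label{up}
\end{align}
The last step uses $|\tilde K|\le\|K\|$, the Cauchy--Schwarz inequality, and the consequence $\int_\lambda^\infty d\nu/(\nu^2w)\le2\pi^2$ of Eq.~(\ref{w}). On the other hand, $|A|\le1$ implies ${\rm Re}[(1-A)K]\ge0$ for $s>1/3$. Therefore
\begin{equation}
{\rm Re}\int_{-\infty}^\infty(1-A)K\,ds\ge{\rm Re}\,M_\lambda-\frac\pi2-|A(0)|\,\|K\|,
\label{down}
\end{equation}
where $M_\lambda=\int_{-\infty}^{1/3}K\,ds$. Equation (\ref{var}) gives $|A(0)|+\sqrt{\ell_+/2}\le\sqrt{3(1-n_+)/2}$. Combining this with Eqs.~(\ref{Knorm})--(\ref{down}), we find
\begin{equation}
1-n_+\ge\frac1{10}\Big({\rm Re}\,M_\lambda-\frac\pi2\Big)^2
e^{-c\lambda-\pi\beta\lambda^{1/5}/\sqrt3}
\label{lower}
\end{equation}
whenever the bracket is positive. It remains to find a fixed $\beta$ for which the bracket exceeds 1 at all large $\lambda$.

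By Eq.~(\ref{dPhi}), ${\rm Re}\,\Phi\le-|z|^5/2$ on a short segment leaving $z=0$ at the angle $\pi/5$. The component of $\{{\rm Re}\,\Phi<0\}$ containing this segment is unbounded in the $s$ plane. This follows from the minimum principle, since ${\rm Re}\,\Phi$ is locally bounded and is nonnegative on the real axis. Because $\Phi'\to i$, the segment can be continued inside this component by a path that ends in a vertical ray.

By Cauchy's theorem, $-M_\lambda$ is the integral of $K$ along this fixed path. The part beyond the segment is exponentially small in $\lambda$. On the segment we use $\zeta$ as the variable, and dominated convergence gives
\begin{equation}
\lim_{\lambda\to\infty}M_\lambda=M(\beta)=
-\int_0^{e^{i\pi/5}\infty}\frac{e^{8\zeta^5/15+\beta\zeta}}{(1+\zeta)^2}\,d\zeta .
\end{equation}

To evaluate $M$ at large $\beta$, put $\zeta=(3\beta/8)^{1/4}Y$ and $\Lambda=\beta(3\beta/8)^{1/4}$. The exponent becomes $\Lambda Q$ with $Q=Y+Y^5/5$. Deform the contour to run up the imaginary axis and then along the line $Y=e^{i\pi/4}+\xi e^{i\pi/8}$, which starts on that axis at $\xi>-0.77$. The first piece contributes at most $\pi/2$ in modulus. On the line,
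\begin{align*}
{\rm Re}\big[Q-\tfrac45e^{i\pi/4}\big]=&-2\xi^2-2\xi^3\cos\tfrac\pi8-\xi^4\cos\tfrac\pi4\\
&-\tfrac15\xi^5\cos\tfrac{3\pi}8\ \le\ -\tfrac12\xi^2 .
\end{align*}
Laplace's method at the saddle $\xi=0$ then yields
\[
M(\beta)\sim-e^{-3\pi i/8}\Big(\frac8{3\beta}\Big)^{1/4}
\sqrt{\frac\pi{2\Lambda}}\,\exp\Big(\frac45\Lambda e^{i\pi/4}\Big).
\]
The modulus diverges while the phase keeps rotating. We can therefore fix $\beta$ with ${\rm Re}\,M(\beta)>1+\pi/2$. Equation (\ref{lower}) and its counterpart for $n_-$ prove the lower bound in Eq.~(\ref{main}).

We now construct a drive with the same exponent. The method is to prescribe the wave function and then solve for the coupling, as is done for the capture of single photons \cite{Cirac}. For a quadratic Hamiltonian with one-particle propagator $U$,
\begin{equation}
1-n_+=\|PU^\dagger\psi_+\|^2,
\label{quad}
\end{equation}
where $P$ projects on the initially empty states. Our drives do not depend on spin, so $n_-=1-n_+$ and $W=n_+$. Choose
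\begin{equation}
A(s)=\frac{\int_0^sh\,ds'}{\int_0^1h\,ds'},\qquad
h=p\,e^{-\lambda\Phi},\qquad p=\frac{1+z^2}{(1+z)^2}.
\label{pulse}
\end{equation}
During the first third of this pulse the frequency of the source sweeps up to $E_A$ from below. It then stays at $E_A$ while the amplitude decays.

On $(0,1/3)$ we integrate over $\Theta$. By Eq.~(\ref{dPhi}), $p/|\Phi'|=\mu_0\Theta^{-3/5}+\mu_1(\Theta)$ with a constant $\mu_0>0$. The remainder obeys $\mu_1=O(\Theta^{-2/5})$ and $d\mu_1/d\Theta=O(\Theta^{-7/5})$ for all $\Theta>0$, since $p/|\Phi'|$ and its derivative decay exponentially at large $\Theta$. Split the integral of the remainder at $\Theta=1/\lambda$ and integrate the upper part by parts. This gives, uniformly for $s\le1/3$,
\[
\int_0^sh\,ds'=\mu_0\lambda^{-2/5}\int_{\lambda\Theta}^\infty e^{-iX}X^{-3/5}dX+O(\lambda^{-3/5}).
\]
Turning the $X$ contour vertically downward shows that the last integral has modulus at most $\Gamma(2/5)$ and equals $e^{-i\pi/5}\Gamma(2/5)$ at $s=1/3$. On the rest of the interval, Laplace's method gives $\int_{1/3}^1h\,ds\sim\mu_0\Gamma(2/5)\lambda^{-2/5}$. Since $|1+e^{-i\pi/5}|>1.9$ and $|p|\le1$, we have for large $\lambda$
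\begin{equation}
\max_{s\le1/3}|A|\le0.6,\qquad \max_{0\le s\le1}|A'|=O(\lambda^{2/5}).
\label{Abound}
\end{equation}

Let $\psi(t)$ be the solution with the source (\ref{eta}) that ends in $\psi(\tau)=\psi_+$. Its initial weight in empty states is $\ell_+$, because $A(0)=0$. Property (d) and $p=O(1/|s|)$ imply $\int_{-\infty}^\infty he^{i\nu s}ds=0$ for $\nu>\lambda$. For such $\nu$ the integral over $[0,1]$ in $F$ can be replaced by minus the integral over the complement, where $|h|=|p|e^{-c\lambda/2}$. Equation (\ref{w}) and Parseval's formula give
\begin{equation}
\ell_+=O(\epsilon),\qquad \epsilon\equiv\lambda^{-1/5}e^{-c\lambda}.
\label{leak}
\end{equation}

A unitary evolution can produce $\psi(t)$ only if its squared norm $N(t)$ does not overshoot. Equations (\ref{weight}) and (\ref{w}), applied to the interval $[s,1]$, give
\[
N\le|A(s)|^2+\lambda^{-1}\int_s^1|A'|^2ds' .
\]
For $s>1/3$, $h$ is positive. So $A=1-r+rA(1/3)$, where $r=\int_s^1h\big/\int_{1/3}^1h$ lies in $[0,1]$. It follows that $|A|\le1-0.4r$ and $\int_s^1|A'|ds'\le1.6r$. For $s\le1/3$ put $r=1$. In both ranges Eq.~(\ref{Abound}) yields, for large $\lambda$,
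\begin{equation}
1-N\ge r/3\ge0 .
\label{passive}
\end{equation}

The missing weight is held in two spin-degenerate orbitals at the constriction, the first initially full and the second empty. A source and sink pair of this kind is also used in Ref.~\cite{Mo}. Point tunneling with a $2\times2$ matrix $G(t)$ is described by
\begin{equation}
u_{\rm out}-Su_{\rm in}=G^\dagger D,\qquad
\dot D=-\tfrac12G(u_{\rm out}+Su_{\rm in}).
\end{equation}
Here $D$ holds the electron amplitudes in the orbitals, whose energies are absorbed into the phases of $G$. The hole amplitudes $v$ and $\bar D$ obey the same equations with $S^*$ and $G^*$.

Let the columns of $G^\dagger$ be $g^*y_+$ and $-ig\sigma_yy_+^*$. They are orthogonal, and $G^*=\sigma_yG\sigma_y$. The upper channel then couples only to the mode $D=(d,0)/\sqrt2$, $\bar D=\sigma_yD$. This mode combines an electron in the first orbital with a hole in the second, so it is initially occupied. The equations reduce to
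\begin{equation}
\eta=g^*d,\qquad \dot d=-gm,\qquad m=\tfrac12(b+e^{i\theta}a)_{x=0}.
\label{dot}
\end{equation}
The functions $\eta$, $m$ and $N$ are already fixed by Eq.~(\ref{pulse}), and $\dot N=2\,{\rm Re}(\eta^*m)$. Equations (\ref{dot}) are therefore solved exactly by
\begin{equation}
d=\sqrt\epsilon\,\exp\int_t^\tau\frac{\eta^*m\,dt'}{1+\epsilon-N},\qquad
g=\frac{\eta^*}{d^*},
\label{g}
\end{equation}
for which $|d|^2=1+\epsilon-N$. By Eq.~(\ref{passive}) the coupling is bounded. In fact the tunneling rate $|g|^2$ is only $O(1/\tau)$ \cite{note}.

This solution starts with weight $\ell_+$ in empty states and ends at a distance $\sqrt\epsilon$ from $\psi_+$. Equations (\ref{quad}) and (\ref{leak}) give
\[
1-W\le(\sqrt{\ell_+}+\sqrt\epsilon)^2=O(\lambda^{-1/5})\,e^{-c\lambda},
\]
which completes the proof of Eq.~(\ref{main}).

We turn to the case without auxiliary orbitals. The gates and the flux now only vary $S(t)\in SU(2)$, through the transmission, the reflection phase and $\phi$. Take $A(0)=0$ and $A(1)=1$, with $A'$ proportional to the Kaiser window ${\rm I}_0\big(\lambda\sqrt{s(1-s)}\big)$, where ${\rm I}_0$ is the modified Bessel function. Its transform \cite{Kaiser} obeys
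\[
|F|=\frac{\lambda\,|\sin(q/2)|}{q\sinh(\lambda/2)},\qquad q=\sqrt{\nu^2-\lambda^2}>0 .
\]
This time we solve Eq.~(\ref{modes}) forward from $\psi(0)=0$. The final state is $\psi_+$ plus a continuum wave. By Eq.~(\ref{w}) and $|d\nu|\le|dq|$, the weight of that wave is
\begin{equation}
\ell\le\frac{\lambda}{4\sinh^2(\lambda/2)} .
\label{ell}
\end{equation}

The constriction can no longer store anything, so we need the flux $J=(|b|^2-|a|^2)_{x=0}=2\,{\rm Re}(\eta^*m)$ to be positive. The retarded solution has $a/b=(E-i\sqrt{\Delta^2-E^2})/\Delta$ in the frequency domain. Hence
\[
\frac m\eta=\frac i2\,\frac{\kappa+\sqrt{\Delta^2-E^2}}{E-E_A}.
\]
The function $\sqrt{\Delta^2-E^2}+iE$ is the one-sided Fourier transform of $\Delta J_1(\Delta t)/t=\pi^{-1}\int_{-\Delta}^\Delta\sqrt{\Delta^2-E'^2}\,e^{iE't}dE'$. Since $A'$ is positive, we obtain, with $f=|\eta|$,
\begin{align}
J(t)&=f(t)^2+f(t)\int_0^t[\kappa+j(t-t')]f(t')\,dt',\nonumber\\
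j(t)&=\frac1\pi\int_{-\Delta}^\Delta\sqrt{\Delta^2-E^2}\;
\frac{\sin[(E-E_A)t]}{E-E_A}\,dE .
\end{align}
The semicircle is concave and nonnegative, so its ratio to $|E-E_A|$ decreases away from $E_A$ on either side. The sine transform of a nonnegative decreasing function is nonnegative. Thus $j\ge0$ and $J>0$.

This flux can be drawn from the filled continuum of the lower channel, in a coherent version of the refill process of Ref.~\cite{Riwar}. In that channel take the incoming wave
\[
a_-(x,t)=\sqrt{J(t+x)}\;e^{i\Omega(t+x)},
\]
with $J=0$ beyond $\tau$. At $x=0$ we have $|a|^2+|a_-|^2=|b|^2>0$. So there is exactly one $S(t)\in SU(2)$ with
\begin{equation}
S(t)\,\sigma_y\,(a\,y_++a_-y_-)=b\,y_+ .
\label{St}
\end{equation}
This is the required drive.

To verify it, define $b_-$ by $i(\partial_t+\partial_x)b_-=\Delta a_-$, with $b_-=0$ at $t=0$ and at $x=0$. The four amplitudes satisfy the driven boundary condition exactly. They satisfy Eq.~(\ref{BdG}) except for the term $\Delta b_-$ in the equation for $a_-$. By the Riemann--Lebesgue lemma this term vanishes in norm as $\Omega\to\infty$. By unitarity, so does the deviation from the true solution.

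The initial packet has squared norm $\int_0^\tau J\,dt=1+\ell$. It has a fixed envelope and carrier energy $-\Omega$, so its weight in empty states tends to zero. Its final overlap with $\psi_+$ tends to 1. Thus $W\ge1/(1+\ell)$ in the limit, and Eq.~(\ref{ell}) gives Eq.~(\ref{second}).

The lower bound extends directly in two ways. With several modes, $\bar I=\sum_nI_n(1-2W_n)$, and the bound holds for each $W_n$ with its own $\lambda_n$. This remains true if the drive mixes the modes, because the source was arbitrary. For a thermal initial state, $\langle\hat\gamma_E(0)\hat\gamma_+^\dagger(\tau)\rangle=[1-n_F(E)]\gamma_E(0)$. Bessel's inequality then gives Eq.~(\ref{var}) with extra weights $1-n_F(E)\ge1/2$, so the exponent is unchanged.

We finally discuss the conditions of applicability. The pulse must be short compared with the inelastic relaxation time. The limit matters most for shallow levels. For $\Delta=180\,\mu$eV, $T=0.2$ and $\phi=\pi/2$ one has $\Delta-E_A\approx9\,\mu$eV, and each further decade of accuracy asymptotically costs $0.14$~ns. Moving the levels deeper into the gap during the pulse cannot reduce this cost, since such a motion is itself one of the drives covered.

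Equation (\ref{main}) is asymptotic, and we have not evaluated $C$ or $\lambda_0$. Both pulses use the energy independence of $S$, the first at the onset of its chirp and the second through its carrier. Corrections from a finite bandwidth are not treated. Both pulses also emit quasiparticles, so they reverse the current without being qubit gates, although the lower bound applies to such gates as well. For modulation of $S$ alone the best exponent lies between $1$ and $c$, and its exact value remains open.

In conclusion, no drive of finite duration reverses the Josephson current of a short constriction completely. The least time needed to reach $1-W=\varepsilon$ is
\[
\tau=\frac{3\sqrt3}{2\pi}\,\frac{\hbar\ln(1/\varepsilon)}{\Delta-E_A}\,[1+o(1)],
\qquad \varepsilon\to0 .
\]
A weak chirped coupling to two orbitals attains this time, and modulation of the scattering matrix alone needs asymptotically at most 21\% longer.

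\begin{thebibliography}{99}
\bibitem{note} For $1/3<s<1-\lambda^{-2}$, Eq.~(\ref{dPhi}) gives $\lambda\Phi'e^{-\lambda\Phi}=O(\lambda^{2/5})$. For larger $s$ it gives $\lambda(c/2-\Phi)=O(1)$. Integrating the derivative of $e^{-2\lambda\Phi}$ and using $p\ge1/2$ on $(1/3,1)$, we get $|h|^2=O(r+e^{-c\lambda})$. This also holds for $s\le1/3$, where $r=1$. Since $|d|^2\ge\epsilon+r/3$, it follows that $|g|^2=|A'|^2/(\kappa\tau^2|d|^2)=O(\lambda/\kappa\tau^2)=O(1/\tau)$.
\end{thebibliography}

\end{document}
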